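# The Gonchar–Baernstein conjecture up to a constant factor in the number of slits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place a copy of a closed set $K\subset[0,1]$ on each of $n$ radii of the unit disc. The Gonchar–Baernstein conjecture asserts that equal spacing of the radii minimizes every convex increasing integral mean of the harmonic measure of the unit circle. We prove this inequality for every $K$, every $n$ and every choice of angles, provided the equally spaced configuration is allowed $C_0n$ slits, where $C_0$ is an absolute constant. At the origin, the constant can be taken arbitrarily close to 1 if $K$ is thin on the scale of the spacing. We also show that no choice of angles gives the slits more than twice the harmonic measure of $n$ equally spaced slits. The conjecture itself, which is the case $C_0=1$, is not proved here.

## 1. Introduction

We study how to arrange $n$ congruent radial slits so that Brownian motion started at the center of a disc is most likely to hit them before it reaches the boundary. Gonchar asked whether equal spacing is best. For slits that are copies of a segment $[a,1]$ this was proved by Dubinin [5], who introduced dissymmetrization for the purpose. Fryntov [7] gave another proof, and Solynin [9] treated an arbitrary segment $[a,b]$.

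Baernstein [1] replaced the segment by an arbitrary closed set $K$, and the value at the center by convex integral means over concentric circles. He proved the resulting inequality for $n\le3$. The general statement is known as the Gonchar–Baernstein problem; see [3, 6].

The difficulty comes from the gaps in $K$. A path that has survived one part of $K$ is no longer uniformly distributed in angle, and it may be concentrated where the next part is most effective. When $K$ has many components, this effect has to be controlled over an unbounded number of stages.

In this paper we obtain comparison theorems that are uniform in $K$, in $n$ and in the angles. We do not reach the conjectured constant. We are not aware of an earlier comparison with this uniformity. The proofs replace the equally spaced slits by a radial absorbing potential, and then show that one slit, wherever it is placed, costs at most a fixed multiple of the absorption in one period.

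Section 2 contains the statements and Section 3 the proofs. In Section 4 we find the limiting value of the maximal harmonic measure for a family of disconnected sets. Section 5 describes the relation to earlier methods and what remains open.

## 2. Formulation of the problem and statement of results

**Definition 1.** *Let $K\subset[0,1]$ be closed, let $\alpha=(\alpha_1,\dots,\alpha_n)\in\mathbb R^n$, and put $E_\alpha=\bigcup_j e^{i\alpha_j}K$. For $|z|<1$, let $u_\alpha(z)$ be the probability that Brownian motion started at $z$ reaches the unit circle without meeting $E_\alpha$. If $0\notin K$, put $\omega_\alpha=1-u_\alpha(0)$.*

Thus $u_\alpha$ is the harmonic measure of the circle in the slit disc, and $\omega_\alpha$ is the harmonic measure of the slits at the origin.

**Definition 2.** *For the $N$ equally spaced angles $2\pi j/N$ and the same set $K$, we write $v_N$ and $\omega_N$ in place of $u_\alpha$ and $\omega_\alpha$.*

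**Definition 3.** *Let $K_N=\{\frac N{2\pi}\log r:r\in K,\ r>0\}$. We call $K$ **$(N,\delta)$-thin** if $0\notin K$, if $K_N\subset(-\infty,-1/\delta)$, and if $K_N\cap[k,k+1]$ has logarithmic capacity less than $\delta$ for every integer $k$.*

Thinness is a local condition. It allows $\omega_N$ to be arbitrarily close to 1.

**Theorem 1 (Integral means).** *There is an absolute constant $C_0$ with the following property. For every closed $K\subset[0,1]$, every $n\ge1$, every $\alpha\in\mathbb R^n$ and every integer $N\ge C_0n$,*
$$\int_0^{2\pi}\Phi\big(u_\alpha(re^{i\varphi})\big)\,d\varphi\ \ge\ \int_0^{2\pi}\Phi\big(v_N(re^{i\varphi})\big)\,d\varphi \tag{2.1}$$
*for all $0<r<1$ and all convex nondecreasing $\Phi:\mathbb R\to\mathbb R$. In particular, if $0\notin K$,*
$$\omega_n\le\sup_{\alpha\in\mathbb R^n}\omega_\alpha\le\omega_N .$$

**Theorem 2 (Harmonic measure at the origin).** *Let $0\notin K$ and $\alpha\in\mathbb R^n$.*

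*(i) We have $\omega_\alpha\le\omega_n/(1-\omega_n)$. Consequently $\omega_\alpha\le2\omega_n$.*

*(ii) For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, such that $\omega_\alpha\le\omega_N$ whenever $N\ge(1+\varepsilon)n$ and $K$ is $(N,\delta)$-thin.*

**Corollary 1 (Green functions).** *Let $K\subset[0,\infty)$ be compact and of positive capacity. Let $g_\alpha$ be the Green function of $\widehat{\mathbb C}\setminus E_\alpha$ with pole at infinity, and let $g_N$ be the same function for $N$ equally spaced angles. If $N\ge C_0n$, then (2.1) holds for $g_\alpha$ and $g_N$, for every $r>0$.*

**Remark.** The conjecture is (2.1) with $N=n$. Theorem 2(i) is sharp to first order when the slits are unlikely to be hit. Theorem 1 remains informative when the probability of avoiding them is exponentially small. The proof gives a computable but large value of $C_0$, which we have not optimized.

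## 3. Proof of the main results

Throughout, $C$ denotes an absolute constant that may change from line to line.

We may assume that the angles are distinct and that $K$ is a nonempty finite union of nondegenerate closed intervals in $(0,1)$. Indeed, points are polar, so the hitting probabilities for $K\cap[\eta,1-\eta]$ converge to those for $K$ as $\eta\downarrow0$. This holds at every $z\ne0$, and also at $0$ if $0\notin K$. A compact subset of $(0,1)$ is the decreasing limit of its closed neighborhoods, and the hitting probabilities again converge, by compactness of the stopped path. Capacity is continuous along decreasing sequences of compact sets, so sufficiently small neighborhoods of a thin set are thin. Our inequalities pass to these limits by dominated convergence.

Fix $N$ and use the coordinates
$$z=e^{2\pi(x+i\theta)/N},\qquad x<0,\quad\theta\in\mathbb R/N\mathbb Z .$$
Until the proof of Corollary 1 we write $K$ for $K_N$, $u$ for $u_\alpha$ and $v$ for $v_N$. The slits of $u$ are $K\times\{\theta_j\}$, where $\theta_j=N\alpha_j/2\pi$. The slits of $v$ lie at integer values of $\theta$, so $v$ is even and 1-periodic in $\theta$.

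Both functions are continuous. Their gradients decay exponentially as $x\to-\infty$, and have at most inverse square root singularities at the tips of the slits. Put
$$y(x)=v(x,\tfrac12),\qquad b=\frac{y'}y,\qquad q=\frac{y''}y,\qquad \chi=\frac vy,\qquad \Sigma=(-\infty,0)\times(0,\tfrac12).$$
Then $y(0)=1$ and $y(-\infty)=1-\omega_N>0$. We first collect some properties of the symmetric solution.

**Lemma 1.**

*(a) In $\Sigma$ we have $v_\theta>0$, so $y(x)=\max_\theta v(x,\theta)$ and $0\le\chi\le1$. The function $y$ is strictly convex and increasing.*

*(b) In $\Sigma$ we have $|\nabla v|\le\pi v/\sin\pi\theta$ and $1-v\le2|x|/\theta$. Moreover $0\le b\le\pi$.*

*(c) If $x\le x'<0$, then $y''(x)\ge e^{-2\pi(x'-x)}y''(x')$.*

*(d) If $x\le-\frac15$, then $\int_0^{1/2}(1-\chi(x,\theta))\,d\theta\le q(x)/4$. If $\operatorname{dist}(x,K)\ge1$, then $1-\chi(x,\theta)\le q(x)$ for all $\theta$.*

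*Proof.* The function $1-v$ is the Green equilibrium potential of $K\times\{0\}$ in the half-cylinder of period 1. Hence there is a positive measure $\sigma$ on $K$ such that
$$1-v=\frac1{4\pi}\int\log\frac{A_+-c}{A_--c}\,d\sigma(s),\qquad A_\pm=\cosh2\pi(x\pm s),\quad c=\cos2\pi\theta. \tag{3.1}$$
Here $A_+>A_-$. Differentiating, and using $y''=-v_{\theta\theta}(\cdot,\frac12)$, we get
$$v_\theta=\frac{\sin2\pi\theta}2\int\frac{(A_+-A_-)\,d\sigma}{(A_--c)(A_+-c)},\qquad y''=\pi\int\frac{(A_+-A_-)\,d\sigma}{(A_-+1)(A_++1)} . \tag{3.2}$$
This proves (a), since a bounded convex function on $(-\infty,0)$ is nondecreasing.

Setting $v(-x,\theta)=2-v(x,\theta)$ extends $v$ to a positive harmonic function in the strip $0<\theta<1$. Harnack's inequality for this strip gives the gradient bound in (b), and at $\theta=\frac12$ it gives $b\le\pi$. The maximum principle in the half-strip gives
$$1-v\le\frac2\pi\Big(\arctan\frac{|x|}\theta+\arctan\frac{|x|}{1-\theta}\Big),$$
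which implies the other bound in (b).

With $X=2\pi|x|$ and $S=2\pi|s|$, the second integrand in (3.2) equals
$$\frac{2\sinh X\sinh S}{(\cosh X+\cosh S)^2}.$$
Its logarithmic derivative in $X$ is at least $\coth X-2\ge-1$. This proves (c).

If $x\le-\frac15$, then
$$\frac{A_-+1}{A_--c}\le\frac2{1-c},\qquad \frac{A_++1}{A_+-c}\le\coth^2\frac\pi5<4 .$$
By (3.2), $v_\theta\le\frac4\pi y''\cot\pi\theta$. Therefore
$$\int_0^{1/2}(y-v)\,d\theta=\int_0^{1/2}\theta\, v_\theta\,d\theta\le\frac2{\pi^2}y''\le\frac{y''}4 .$$
If $\operatorname{dist}(x,K)\ge1$, the product of the two ratios above is at most $\coth^4\pi<2$. Then $v_\theta\le y''/\pi$, and so $y-v\le y''$. This proves (d). ∎

On circles where $y$ is not small, a linear barrier is enough.

**Lemma 2.** *If $N\ge5n$ and $y(x_0)\ge\frac12$, then (2.1) holds on the circle $x=x_0$.*

*Proof.* (i) *The barrier.* Put $\Gamma=y-v$ for $|\theta|\le\frac12$, and $\Gamma=0$ on the rest of the cylinder. Then $\Gamma\ge0$, and $\Gamma=y$ on $K\times\{0\}$. Both $\Gamma$ and $\Gamma_\theta$ vanish at $|\theta|=\frac12$. Hence, in the sense of distributions,
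$$\Delta\Gamma=y''(x)\,\mathbf 1_{|\theta|<1/2}\qquad\text{off }K\times\{0\}.$$

Let $\ell(x)=1+kx$, where $k\ge0$ is the least number for which $\ell\le2y$ on $(-\infty,0]$. Put $D=1/k\in(0,\infty]$. On the cylinder $-D<x<0$, let $P\ge0$ be the bounded solution of
$$-\Delta P=y''(x)\sum_j\mathbf 1_{|\theta-\theta_j|<1/2}$$
that vanishes on the boundary circles. Integrating the equation in $\theta$ gives
$$\int P(x,\theta)\,d\theta=n\big(\bar\ell(x)-y(x)\big), \tag{3.3}$$
where $\bar\ell$ is the affine function that agrees with $y$ at $-D$ and $0$. If $D=\infty$, then $\bar\ell\equiv1$.

The function
$$U=\ell-2P-2\sum_j\Gamma(x,\theta-\theta_j)$$
is bounded, and it is harmonic off the slits of $u$. It equals 1 at $x=0$. It is at most $\ell-2y\le0$ on the slits, and it is nonpositive at $x=-D$ if $D<\infty$. By the maximum principle, $u\ge U$ for $-D<x<0$.

(ii) *We claim that $x_0>-D$ and*
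$$(\bar\ell-y)(x_0)\le2(\ell-y)(x_0). \tag{3.4}$$
If $k=0$, this holds because $\bar\ell=\ell=1\ge y$.

If $k>0$, then $k=\sup_{x<0}(1-2y(x))/|x|$, and the supremum is attained at some $x_1$. At this point $0<2y(x_1)=\ell(x_1)<1$, so $-D<x_1<x_0$. The concave function $\ell-y$ vanishes at $0$ and equals $y(x_1)$ at $x_1$. Thus
$$(\ell-y)(x_0)\ge y(x_1)\frac{|x_0|}{|x_1|}\ge y(-D)\frac{|x_0|}D=(\bar\ell-\ell)(x_0),$$
which gives (3.4).

(iii) *Comparison of averages.* Fix $0\le\beta<\frac12$. Let $v^*$ be the average of $v(x_0,\cdot)$ over $\beta\le|\theta|\le\frac12$. By Lemma 1(a), $v^*$ is the largest average of $v(x_0,\cdot)$ over subsets of the circle of measure $(1-2\beta)N$.

Let $T$ be the set of $\theta$ at distance at least $\beta$ from every $\theta_j$. Then
$$|T|\ge N-2\beta n\ge\max\{(1-2\beta)N,\ 4n\}.$$
Each translate of $\Gamma(x_0,\cdot)$ occurring in $U$ has integral at most $y(x_0)-v^*$ over $T$. By (3.3) and (3.4), at $x=x_0$,
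$$\frac1{|T|}\int_Tu\,d\theta\ \ge\ \ell-\tfrac12(\bar\ell-y)-\tfrac12(y-v^*)\ \ge\ y-\tfrac12(y-v^*)\ \ge\ v^* .$$
The largest average of $u(x_0,\cdot)$ over sets of measure $(1-2\beta)N$ is therefore at least $v^*$. Since $\beta$ is arbitrary, $u(x_0,\cdot)$ weakly majorizes $v(x_0,\cdot)$. By the Hardy–Littlewood–Pólya criterion, this is equivalent to (2.1). ∎

For the remaining circles we work with $\log u$. The next inequality bounds the mean of $u$ from below in terms of a trial density $m$ and a trial current $J$. We write $e=(1,0)$ and $\bar u(x)=N^{-1}\int u(x,\theta)\,d\theta$.

**Lemma 3.** *Fix $x_0<0$, and let $m$ and $\psi$ be as follows.*

- *The function $m$ is bounded and continuous on the half-cylinder, belongs to $H^1$ on its bounded parts, and has bounded gradient near $x=-\infty$. It vanishes on the slits of $u$ and at $x=0$, and is positive elsewhere.*
- *The function $\psi$ belongs to $H^1((x_0,0)\times\mathbb R/N\mathbb Z)$ and vanishes near $x=0$. Its trace at $x_0$ is Lipschitz, and $\mu=1+\psi_\theta(x_0,\cdot)$ is nonnegative.*

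*Put*
$$J=\mathbf 1_{x>x_0}\,(1+\psi_\theta,\,-\psi_x),\qquad W=J+\nabla m-2bm\,e .$$
*Then*
$$N\log\frac{\bar u(x_0)}{y(x_0)}\ \ge\ \iint qm-\iint\frac{|W|^2}{4m}-\int\mu\log\mu\,d\theta . \tag{3.5}$$

*Proof.* For $\epsilon>0$ let $\xi=\log((u+\epsilon)/y)$. This function is bounded and has finite Dirichlet integral. Off the slits it satisfies
$$\Delta\xi+|\nabla\xi|^2+2b\,\xi_x+q=0 .$$
Test this equation with $m$. This is legitimate because $(m-t)_+$ vanishes near the slits and near $x=0$, and converges to $m$ in $H^1$ on bounded sets as $t\downarrow0$. There is no boundary term at $-\infty$, since $\nabla\xi$ decays exponentially. We obtain
$$-\iint J\cdot\nabla\xi=\iint\big(m|\nabla\xi|^2-W\cdot\nabla\xi+qm\big)\ \ge\ \iint qm-\iint\frac{|W|^2}{4m}.$$

The field $J$ is divergence free for $x_0<x<0$. Hence the left side equals
$$\int\xi(x_0,\theta)\,\mu\,d\theta-N\log(1+\epsilon).$$
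Since $\int\mu\,d\theta=N$, Jensen's inequality gives
$$N\log\Big(\frac1N\int e^{\xi(x_0,\theta)}d\theta\Big)\ge\int\mu\,\big(\xi(x_0,\theta)-\log\mu\big)\,d\theta .$$
Combining these relations and letting $\epsilon\downarrow0$ proves (3.5). ∎

Far from the slits we shall take $m=\rho(x)$ and $\psi=0$, where
$$\rho(x)=y(x)^2\int_{\max(x,x_0)}^0\frac{ds}{y(s)^2},\qquad\text{so that}\qquad\rho'-2b\rho=-\mathbf 1_{x>x_0}. \tag{3.6}$$
This choice makes $W=0$. Each unit of width on which it is used contributes
$$Q=\int_{-\infty}^0q\rho\,dx\in(0,\infty)$$
to the right side of (3.5). We must show that each slit costs at most $CQ$. To this end, put
$$d=\int_0^{1/2}\big(1-\chi(x_0,\theta)\big)d\theta,\qquad w(x)=\min\Big\{1,\frac{y(x)^2}{y(x_0)^2}\Big\},\qquad\tau(x)=\min\{8|x|,\tfrac12\}.$$

**Lemma 4.** *For every $x_0<0$,*
$$\iint_\Sigma\rho|\nabla\chi|^2\le\frac Q2+d . \tag{3.7}$$
*If $x_0\le-\frac15$, then in addition:*

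*(a) $w\tau\le16\rho$, and $\chi(x,\theta)\ge\frac34$ for $\tau(x)\le\theta\le\frac12$;*

*(b) $d\le CQ$;*

*(c) $\int_Bw\,dx\le CQ$, where $B=\{x:\chi(x,0)<\frac12\}$.*

*Proof.* From $\Delta(y\chi)=0$ and (3.6) we get, in $\Sigma$,
$$\operatorname{div}(\rho\nabla\chi)+\mathbf 1_{x>x_0}\chi_x+q\rho\chi=0 .$$
Multiply by $\chi$ and integrate. We have $\chi\chi_\theta=0$ on both long sides of $\Sigma$, while $\rho(0)=0$ and $\chi(0,\cdot)=1$. Therefore
$$\iint_\Sigma\rho|\nabla\chi|^2=\iint_\Sigma q\rho\chi^2+\frac12\int_0^{1/2}\big(1-\chi(x_0,\theta)^2\big)d\theta ,$$
and (3.7) follows.

(a) Since $b\le\pi$, for $x\ge x_0$ we have
$$\rho(x)\ge\int_0^{|x|}e^{-2\pi s}ds\ge\tfrac12\min\{|x|,\tfrac15\}.$$
For $x\le x_0$ we have $\rho=\rho(x_0)w\ge w/10$. These bounds give $w\tau\le16\rho$. The bound on $\chi$ follows from $\chi\ge v\ge1-2|x|/\theta$ and $\chi(x,\frac12)=1$.

(b) By Lemma 1(b) and (c), for $x<x_0$,
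$$q\rho=\rho(x_0)\frac{y\,y''}{y(x_0)^2}\ge\frac{q(x_0)}{10}\,e^{-3\pi(x_0-x)} .$$
Thus $q(x_0)\le30\pi Q$. By Lemma 1(d), $d\le q(x_0)/4$.

(c) If $x\in B$, then $\chi(x,\cdot)$ increases by at least $\frac14$ on $[0,\tau(x)]$. By Cauchy–Schwarz and (a),
$$w\le16\,w\tau\int_0^{1/2}\chi_\theta^2\,d\theta\le256\,\rho\int_0^{1/2}\chi_\theta^2\,d\theta .$$
Integrate over $B$, and use (3.7) and (b). ∎

**Proof of Theorem 1.** Take $C_0\ge5$. By Lemma 2 we need only consider circles $x=x_0$ with $y(x_0)<\frac12$. Since $b\le\pi$, such a circle has $|x_0|>(\log2)/\pi>\frac15$. We shall prove that
$$\bar u(x_0)\ge y(x_0)=\max_\theta v(x_0,\theta). \tag{3.8}$$
By Jensen's inequality, this implies (2.1).

(1) *The trial pair.* The rays $\theta=\theta_j$ divide the cylinder into $n$ sectors. In a sector of width $a$ put $h=\frac12\min\{a,1\}$, and call the two strips of width $h$ along its sides *collars*. The $2n$ collars have total width at most $n$. Outside them set $m=\rho$ and $\psi=0$.

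In a collar, let $\theta\in[0,h]$ denote the distance to the adjacent ray, and let $\chi=\chi(x,\theta)$. Put $p(t)=\min\{4t,1\}$. Let $\zeta(t)$ equal 1 for $t\le\frac14$, equal 0 for $t\ge\frac12$, and be affine in between. With $\gamma=\sin(\pi\theta/2h)$, define
$$m=\rho\,p(\chi)^2+m_1,\qquad m_1=wh\,\zeta(\chi)^2\gamma^2,\qquad\psi=-\zeta(\chi)\,\frac h\pi\sin\frac{\pi\theta}h . \tag{3.9}$$
In the collars where this local coordinate has the opposite orientation to the angle, reverse the sign of $\psi$. The two collars of a sector are then mirror images, and the same estimates apply to both.

These pieces fit together continuously:

- At a ray, $m=\rho\,p(\chi(x,0))^2$ on both sides.
- If $h<\frac12$, the two collars of the sector meet, and $m$ matches by symmetry.
- If $h=\frac12$, then $\chi=1$ and $m=\rho$ at $\theta=h$.
- The function $\psi$ vanishes on both edges of every collar.

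Furthermore $m$ vanishes exactly on the slits and at $x=0$. Near $x=0$ and near $x=-\infty$ we have $m=\rho$ and $\psi=0$. Counting only the region outside the collars, we get
$$\iint qm\ge(N-n)Q. \tag{3.10}$$

(2) *The last term of (3.5).* In a collar, at $x=x_0$,
$$\mu=1-\zeta(\chi)\cos\frac{\pi\theta}h-\zeta'(\chi)\,\chi_\theta\,\frac h\pi\sin\frac{\pi\theta}h .$$
This is nonnegative, because $\zeta'\le0\le\chi_\theta$. Lemma 1(b) gives $\theta\chi_\theta\le\pi/2$, so $\mu\le C$. Thus all the hypotheses of Lemma 3 hold.

Moreover $\mu=1$ unless $\chi(x_0,\theta)<\frac12$, which happens on a set of measure at most $2d$ in each collar. By Lemma 4(b),
$$\int\mu\log\mu\,d\theta\le CnQ . \tag{3.11}$$

(3) *The term containing $W$.* In a collar, (3.6) and (3.9) give $W=W_1+W_2+W_3+W_4$, where
$$\begin{aligned}
W_1&=2\rho\,p\,p'\,\nabla\chi, & W_2&=\nabla m_1-2bm_1e,\\
W_3&=\mathbf 1_{x>x_0}\Big(1-p^2-\zeta\cos\frac{\pi\theta}h\Big)e,\qquad & W_4&=-\mathbf 1_{x>x_0}\,\zeta'\,\frac h\pi\sin\frac{\pi\theta}h\,(\chi_\theta,-\chi_x).
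\end{aligned}$$
Here $p$, $\zeta$ and their derivatives are evaluated at $\chi$. All four terms vanish almost everywhere outside $Z=\{\chi<\frac12\}$. On $Z$ we have $x\in B$ and $\theta<\tau(x)$, so Lemma 4(a) gives
$$w\theta\le16\rho\qquad\text{on }Z. \tag{3.12}$$

We now estimate the four terms on $Z$. Since $m\ge\rho p^2$,
$$\frac{|W_1|^2}m\le64\rho|\nabla\chi|^2 .$$

Next, $|(\sqrt w)'-b\sqrt w|\le\pi\sqrt w$ and $h\le\frac12$, so
$$\frac{|W_2|^2}m\le4\big|\nabla\sqrt{m_1}-b\sqrt{m_1}\,e\big|^2\le C\Big(\frac wh+wh\gamma^2|\nabla\chi|^2\Big). \tag{3.13}$$
Here $h\gamma^2\le\pi\theta/2$. By (3.12), the last term is at most $C\rho|\nabla\chi|^2$.

For $W_3$ and $W_4$ we may assume $x>x_0$, so that $w=1$. Where $\chi\le\frac14$ we have $W_3=(2\gamma^2-p^2)e$ and $m=\rho p^2+h\gamma^2$. Hence
$$\frac{|W_3|^2}m\le\frac{4\gamma^4+p^4}{h\gamma^2+\rho p^2}\le\frac4h+\frac1\rho . \tag{3.14}$$
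Where $\chi>\frac14$ we have $p=1$ and $m\ge\rho$, so $|W_3|^2/m\le1/\rho$.

The term $W_4$ is nonzero only where $\chi>\frac14$. There, by (3.12),
$$\frac{|W_4|^2}m\le\frac{16\theta^2}\rho|\nabla\chi|^2\le C\rho|\nabla\chi|^2 .$$

Altogether,
$$\frac{|W|^2}m\le C\rho|\nabla\chi|^2+C\,\mathbf 1_Z\Big(\frac wh+\frac{\mathbf 1_{x>x_0}}\rho\Big).$$
The section of $Z$ at a given $x$ is empty unless $x\in B$, and it has length at most $\min\{h,\tau(x)\}$. By Lemma 4(a), the integral of the second term over the collar is therefore at most $C\int_Bw\,dx$, whatever the value of $h$. Summing over the collars and using (3.7) and Lemma 4(b), (c), we obtain
$$\iint\frac{|W|^2}{4m}\le CnQ . \tag{3.15}$$

(4) *Conclusion.* By (3.5), (3.10), (3.11) and (3.15),
$$N\log\frac{\bar u(x_0)}{y(x_0)}\ge(N-Cn)Q .$$
This proves (3.8), and hence (2.1), for a sufficiently large absolute constant $C_0$. The assertion about $\omega_\alpha$ follows by taking $\Phi(t)=t$ and letting $r\to0$. ∎

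**Proof of Theorem 2.** (i) Take $N=n$, and put $t=y(-\infty)=1-\omega_n$. Define $\Gamma$ and $P$ as in the proof of Lemma 2, now with $D=\infty$. Since $y\ge t$, the same application of the maximum principle gives
$$u\ge1-\frac1t\Big(P+\sum_j\Gamma(x,\theta-\theta_j)\Big).$$
Average in $\theta$ and let $x\to-\infty$. Then $\Gamma\to0$ uniformly, and by (3.3) the average of $P$ tends to $1-t$. Hence $\omega_\alpha\le(1-t)/t$, which is the first claim. The second follows because $\min\{1,s/(1-s)\}\le2s$ for $0\le s<1$.

(ii) Let $K$ be $(N,\delta)$-thin with $\delta$ small, and put $\kappa=\sup q$.

(1) *The potential $q$ is small.* By (3.1),
$$y(x)\ge y(x)-v(x,0)=\frac1{2\pi}\int\log\frac{\coth\pi|x-s|}{\coth\pi|x+s|}\,d\sigma(s).$$
The logarithm is nonnegative, and for $x,s\in K$ it is at least $\log(1/|x-s|)-C$. Let $I=[k,k+1]$ meet $K$. Integrating in $x$ against $\sigma|_I$, and using the definition of capacity, we find
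$$\sigma(I)\big(\log(1/\delta)-C\big)\le2\pi\max_Iy .$$
By (3.2), $y''(x)\le2\pi\int e^{-2\pi|x-s|}d\sigma(s)$. Also $y(s)\le e^{\pi|x-s|}y(x)$. Summing over the intervals $I$ gives
$$\kappa\le\frac C{\log(1/\delta)} .$$
Since $b'=q-b^2$ and $b(-\infty)=0$, it follows that $b\le\sqrt\kappa$.

(2) *A sharper trial pair.* Fix $0<\eta<\frac14$, and take $\delta<\frac12$ so small that $\kappa\le\eta$. Choose any $x_0<\min K-1$ so negative that $d\le\eta Q$. This is possible because, as $x_0\to-\infty$, $d$ tends to 0 while $Q$ increases. Use (3.9) with
$$p(t)=\min\{t/(1-\eta),\,1\}.$$

Now $W$ vanishes outside $Z=\{\chi<1-\eta\}$. Put $B=\{x:\chi(x,0)<1-\eta\}$. By Lemma 1(d), $B$ lies within distance 1 of $K$. Consequently $\mu\equiv1$, and on $B$ we have $w=1$ and
$$\rho\ge R:=\int_0^{1/\delta-1}e^{-2\sqrt\kappa\,s}\,ds .$$
As $\delta\to0$ we have $R\to\infty$, uniformly in $K$ and $N$. We may assume $R\ge1$.

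By (3.7), $\iint_\Sigma\rho|\nabla\chi|^2\le(\frac12+\eta)Q$. For $x\in B$, Cauchy–Schwarz gives $\int_0^{1/2}\chi_\theta^2\,d\theta\ge2\eta^2$. Therefore, in each collar,
$$\iint_Z|\nabla\chi|^2\le\frac QR,\qquad|B|\le\frac Q{\eta^2R}. \tag{3.16}$$

(3) *The cost of a collar.* The main term satisfies
$$\iint\frac{|W_1|^2}{4m}\le\frac{\frac12+\eta}{(1-\eta)^2}\,Q .$$
Estimate (3.13) is unchanged, and so is (3.14) where $\chi\le\frac14$. Where $\chi>\frac14$ we have $m\ge\rho/16$. Hence
$$\frac{|W_2+W_3+W_4|^2}m\le C\,\mathbf 1_Z\Big(\frac1h+|\nabla\chi|^2\Big).$$
By (3.16), the integral of the right side over a collar is at most $CQ/(\eta^2R)$.

By Lemma 1(d), each section of $Z$ has length at most $\kappa/(4\eta)$. Since $m=\rho$ off $Z$,
$$\iint qm\ge\Big(N-\frac{n\kappa}{2\eta}\Big)Q .$$

Insert these bounds in (3.5), using $|a+a'|^2\le(1+\eta)|a|^2+(1+\eta^{-1})|a'|^2$. The result is
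$$N\log\frac{\bar u(x_0)}{y(x_0)}\ge Q\left[N-n\left(\frac{(1+\eta)(1+2\eta)}{(1-\eta)^2}+\frac C{\eta^3R}+\frac\kappa{2\eta}\right)\right].$$
Choose first $\eta$ and then $\delta$, depending only on $\varepsilon$, so that the coefficient of $n$ is at most $1+\varepsilon$. Then $\bar u(x_0)\ge y(x_0)$. Letting $x_0\to-\infty$ gives $\omega_\alpha\le\omega_N$. ∎

**Proof of Corollary 1.** Return to the variable $z$. For large $R$, let $u_\alpha^R$ be the function of Definition 1 for the set $K/R$. On $|z|=R$ we have $g_\alpha=\log R+O(1)$. By the maximum principle,
$$u_\alpha^R(z/R)\log R\to g_\alpha(z)\qquad(R\to\infty),$$
boundedly and almost everywhere on each circle $|z|=r$. The same holds for the equally spaced angles. Apply Theorem 1 with the convex function $t\mapsto\Phi(t\log R)$, and let $R\to\infty$. ∎

## 4. An example

Theorem 2(ii) determines the maximal harmonic measure asymptotically in a regime where $K$ is disconnected and the answer is neither 0 nor 1. Fix $0<r_1<\dots<r_k<1$ and $c_1,\dots,c_k>0$, and let
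$$K=K^{(n)}=\bigcup_{i=1}^k\,[\,r_i,\ r_i+e^{-c_in}\,].$$
Put $L_i=\log(1/r_i)$. For $\lambda>0$, let $(\xi_i)$ solve
$$\sum_j\min\{L_i,L_j\}\,\xi_j+\frac{c_i}\lambda\,\xi_i=1,\qquad i=1,\dots,k, \tag{4.1}$$
and put $F(\lambda)=\sum_iL_i\xi_i$. The matrix in (4.1) is positive definite, so $F$ is continuous. We claim that
$$\lim_{n\to\infty}\ \sup_{\alpha\in\mathbb R^n}\omega_\alpha=\lim_{n\to\infty}\omega_n=F(1). \tag{4.2}$$

Suppose that $N/n\to\lambda$. The map $z\mapsto z^N$ turns the symmetric configuration into $k$ segments on one radius. The capacity of the $i$th segment is $\exp(-NL_i-c_in+O(\log n))$.

Let $\sigma_i$ be the mass on this segment of the Green equilibrium measure, for the kernel $\log|(1-z\bar s)/(z-s)|$. The equilibrium potential equals 1 on all the segments. Averaging it against the logarithmic equilibrium measure of the $i$th segment gives
$$\sum_j\big(N\min\{L_i,L_j\}+\delta_{ij}c_in+O(\log n)\big)\sigma_j=1 .$$
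Thus $N\sigma_i\to\xi_i$. Evaluating the potential at 0 gives $\omega_N\to F(\lambda)$.

For fixed $\delta$ and $\lambda$, the set $K^{(n)}$ is $(N,\delta)$-thin when $n$ is large. Theorem 2(ii), with $N=\lceil(1+\varepsilon)n\rceil$, gives
$$\limsup_{n\to\infty}\ \sup_\alpha\omega_\alpha\le F(1+\varepsilon).$$
Since $\sup_\alpha\omega_\alpha\ge\omega_n\to F(1)$, letting $\varepsilon\to0$ proves (4.2). No separation or equidistribution of the competing angles has been assumed.

## 5. Discussion and connection with related work

We have shown that $n$ slits at arbitrary angles never screen the circle better than $C_0n$ equally spaced slits, whatever the set $K$. The theorems of Dubinin [5] and Solynin [9] have the sharp constant, but they concern a single segment and the value at the origin. Baernstein's theorem [1] has the sharp constant for all $K$ and all convex means, but only for $n\le3$. Our results remove these restrictions at the price of a constant. They do not imply those theorems, and the proofs do not use them.

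Several ingredients have familiar ancestors.

- Lemma 3 is a version, with a prescribed current, of the elementary half of the Donsker–Varadhan variational principle [4].
- The functions $\Gamma$ and $\chi$ play the part of the correctors used in the homogenization of perforated domains [8].
- Transplanting a truncated piece of the symmetric solution into a narrow sector is an idea from dissymmetrization [5].
- The factor 2 in Theorem 2(i) recalls the factor 2 in the capacity estimates for hitting probabilities of Benjamini, Pemantle and Peres [2].

The step specific to this problem is the treatment of very narrow sectors. In (3.9), a sector of width $a$ carries a current of total size $a$, so no current has to cross a ray. Between two slits the density is then taken to be of order $a$. The cost per unit radial length stays bounded as $a\to0$, and this is why clusters of rays do no harm.

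The argument does not give $C_0=1$. The trial pair (3.9) loses something even when the rays are equally spaced, and Theorem 2(ii) only shows that a variant of it loses a negligible amount for thin sets. The sharp inequality for general $K$ and $n\ge4$ remains open.

## References

[1] A. Baernstein II, *On the harmonic measure of slit domains*, Complex Variables Theory Appl. **9** (1987), 131–142.

[2] I. Benjamini, R. Pemantle and Y. Peres, *Martin capacity for Markov chains*, Ann. Probab. **23** (1995), 1332–1346.

[3] D. Betsakos, *Geometric theorems and problems for harmonic measure*, Rocky Mountain J. Math. **31** (2001), 773–795.

[4] M. D. Donsker and S. R. S. Varadhan, *On a variational formula for the principal eigenvalue for operators with maximum principle*, Proc. Nat. Acad. Sci. USA **72** (1975), 780–783.

[5] V. N. Dubinin, *On the change in harmonic measure under symmetrization*, Math. USSR-Sb. **52** (1985), 267–273.

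[6] V. N. Dubinin, *On the dissymmetrization theorem*, Sib. Èlektron. Mat. Izv. **20** (2023), 477–485.

[7] A. E. Fryntov, *A simple proof of Dubinin's theorem*, Mat. Fiz. Anal. Geom. **2** (1995), 347–355.

[8] V. A. Marchenko and E. Ya. Khruslov, *Homogenization of Partial Differential Equations*, Birkhäuser, Boston, 2006.

[9] A. Yu. Solynin, *Harmonic measure of radial line segments and symmetrization*, Sb. Math. **189** (1998), 1701–1718.
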